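\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\hs}[1]{\|#1\|_{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Li}{Li}

\title[Phases of Hall--Littlewood plane partitions]{GUE, KPZ, Gaussian and Poisson limits of Hall--Littlewood random plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-point fluctuations of the bottom slice of a plane partition under Vuleti\'c's measure $\PP^{r,t}_{HL}$. Dimitrov proved that, away from the central diagonal, they follow the GUE Tracy--Widom law for fixed $t\in(0,1)$, and the KPZ equation when $t\to1$ at a critical rate.

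We determine the whole phase diagram. The parameter $t\in[-1,1)$ and the diagonal may depend on $r$ in any way, provided that the effective size of the diagonal tends to infinity. The limits are Tracy--Widom, KPZ, Gaussian and Poisson, with sharp thresholds and explicit normalizations. In particular, the Tracy--Widom law holds for all fixed $t\in(-1,1)$, the KPZ equation appears a second time as $t\to-1$, and strict plane partitions ($t=-1$) have Gaussian fluctuations with variance $\pi^{-2}\log\frac1{1-r}$.

The proofs encode the law of the slice in the spectrum of one self-adjoint matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
Our theorems are stated in Section \ref{main}. We first review earlier work and define the model.

\subsection{Preface}
Vuleti\'c's deformation of MacMahon's formula \cite{Vul2} defines a probability measure on plane partitions with parameters $r\in(0,1)$ and $t\in[-1,1)$. At $t=0$ it is the $r^{volume}$ measure, whose facet boundary has Airy fluctuations \cite{FS}. At $t=-1$ it is the measure on strict plane partitions from \cite{Vul1}.

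Put $N=1/(1-r)$. Dimitrov \cite[Theorems 1.3 and 1.4]{Dim} studied the bottom slice along the diagonal with index $\lfloor\tau N\rfloor$, $\tau\ne0$. He obtained the GUE Tracy--Widom law for fixed $t\in(0,1)$. When $-\log t$ is a constant multiple of $N^{-1/3}$, he obtained the narrow wedge solution of the Kardar--Parisi--Zhang (KPZ) equation, which is the free energy of the continuous directed random polymer (CDRP). He also noted the absence of edge asymptotics at $t=-1$.

Borodin \cite{Bor} explained the first result by a comparison with Schur measures, which reduces fixed $t\in(0,1)$ to $t=0$. This comparison yields Tracy--Widom and KPZ limits for related models \cite{BO,ABW}. The bottom slice was identified with a stochastic six-vertex height function in \cite{BBW}. For the homogeneous six-vertex model with fixed $t\in[0,1)$, tightness \cite{CD} and convergence to the Airy line ensemble \cite{ACH} are known, and a Gaussian limit was found in a particular weakly asymmetric scaling \cite{BG2}. All these results assume $t\geq0$. For $t<0$ the six-vertex weights are no longer probabilities. The Tracy--Widom theorem for shifted Schur measures \cite{TW}, which have $t=-1$, concerns the largest part of a partition, whereas the bottom slice counts its parts.

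In this paper we find the one-point limit for the whole range $t\in[-1,1)$, with no restriction on how $t$ depends on $r$.

\subsection{The measure $\PP^{r,t}_{HL}$}
A plane partition is an array $\pi=(\pi_{i,j})_{i,j\ge0}$ of non-negative integers, non-increasing in both indices, with finite sum $|\pi|$. The \emph{level} of a cell with $\pi_{i,j}>0$ is the least $h\geq1$ with $\pi_{i+h,j+h}<\pi_{i,j}$. A \emph{border component} is a maximal connected set of cells with the same positive entry and the same level. Let $A_\pi(t)$ be the product of $1-t^{\text{level}}$ over all border components. It is non-negative for $t\in[-1,1)$, and by \cite{Vul2}
\[
\PP^{r,t}_{HL}(\pi)=r^{|\pi|}A_\pi(t)\prod_{j\ge1}\Big(\frac{1-r^j}{1-tr^j}\Big)^j
\]
is a probability measure. For $k\in\mathbb Z$, the entries $\pi_{i,i+k}$ form a partition $\lambda(k)$. We study its number of non-zero parts,
\[
\ell=\lambda_1'(k).
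\]

\subsection{Main results}\label{main}
All limits are taken along an arbitrary sequence of triples $(r,t,k)\in(0,1)\times[-1,1)\times\mathbb Z$, whose index we suppress. Set
\[
a=r^{(1+|k|)/2},\qquad L=aN,\qquad M=2N\log(1+a),\qquad \gamma=\Big(\frac{L}{(1+a)^2}\Big)^{1/3}.
\]
The number $L$ is the effective size of the diagonal. The parameter $t$ enters through
\[
p=\begin{cases}1,&t\ge0,\\2,&t<0,\end{cases}\qquad \beta=-p\log|t|,\qquad T=2\beta^3\gamma^3,\qquad D=-\frac{\log(1-e^{-\beta})}{\beta}.
\]
At $t=0$ we put $T=\infty$ and $D=0$.

\begin{theorem}\label{GUE}
If $L\to\infty$ and $T\to\infty$, then $(\ell-M+D)/\gamma$ converges in distribution to the GUE Tracy--Widom law $F_{GUE}$. All moments converge.
\end{theorem}

\begin{theorem}\label{CDRP}
If $L\to\infty$ and $T\to T_0\in(0,\infty)$, then
\[
\beta(\ell-M)-\log(p\beta)\ \Longrightarrow\ \mathcal F(T_0,0)+T_0/24,
\]
where $\mathcal F$ is the Hopf--Cole solution of the KPZ equation with narrow wedge initial data. All moments converge.
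\end{theorem}

For the third regime write $\iota=\sqrt{-1}$ and define
\begin{equation}\label{Fdef}
F(z)=\prod_{j\ge0}\frac{1+ar^jz}{1+ar^j/z},\qquad I_p(\eta)=\frac p{2\pi}\int_{-\pi/p}^{\pi/p}|F(e^{\eta/2+\iota\theta})|^2\,d\theta,
\end{equation}
\begin{equation}\label{msigma}
m=\frac{\log I_p(\beta)}\beta,\qquad \sigma^2=\frac p{2\beta}\Big(\frac{I_p(2\beta)}{I_p(\beta)^2}-1\Big)+\frac{p-1}{\pi^2}\log L .
\end{equation}
At $t=-1$ we use the limits as $\beta\to0$, namely $m=\frac4\pi\sum_{j\ge0}\arctan(ar^j)$ and $\sigma^2=\pi^{-2}\log L$.

\begin{theorem}\label{Gauss}
If $(1-t)L^2\to\infty$ and $T\to0$, then $(\ell-m)/\sigma$ converges in distribution to the standard normal law. The first two moments converge.
\end{theorem}

\begin{theorem}\label{Poisson}
If $(1-t)L^2$ is bounded, then $\ell$ is tight. If in addition $L\to\infty$, then the total variation distance between the law of $\ell$ and the Poisson law with mean $\nu=(1-t)N^2\Li_2(a^2)$ tends to $0$.
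\end{theorem}

Every sequence has a subsequence to which one of the four theorems applies. We record two consequences.

\begin{corollary}\label{variance}
If $(1-t)L^2\to\infty$, then along the sequence $\Var\ell$ has the exact order
\[
\begin{cases}L^{2/3},&\beta\ge L^{-1/3},\\ (L/\beta)^{1/2},&L^{-1}\le\beta\le L^{-1/3},\\ \beta L^2+(p-1)\log L,&\beta\le L^{-1}.\end{cases}
\]
\end{corollary}

\begin{corollary}\label{strict}
Let $t=-1$ and $k=\lfloor\tau N\rfloor$ with $\tau\in\mathbb R$ fixed. As $r\to1$,
\[
\frac{\pi}{\sqrt{\log N}}\Big(\ell-\frac{4N}\pi\int_0^{e^{-|\tau|/2}}\frac{\arctan x}x\,dx\Big)\ \Longrightarrow\ \mathcal N(0,1).
\]
\end{corollary}

We use the following descriptions of the first two limit laws. Let $K_{Ai}(y,y')=\int_0^\infty Ai(y+s)Ai(y'+s)\,ds$. Then $F_{GUE}(y_0)=\det(1-\mathbf 1_{(y_0,\infty)}K_{Ai})_{L^2(\mathbb R)}$. By \cite{ACQ}, in the form given in \cite{BG1}, for $s,T_0>0$
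\begin{equation}\label{ACQ}
\E\exp\big(-se^{\mathcal F(T_0,0)+T_0/24}\big)=\det(1-\varphi_sK_{Ai})_{L^2(\mathbb R)},\qquad \varphi_s(y)=\frac{se^{(T_0/2)^{1/3}y}}{1+se^{(T_0/2)^{1/3}y}}.
\end{equation}

\subsection{Discussion and extensions}
Let $k=\lfloor\tau N\rfloor$ with any fixed $\tau\in\mathbb R$. Then $a=e^{-|\tau|/2}+O(1/N)$, so Theorems \ref{GUE} and \ref{CDRP} contain the two theorems of \cite{Dim}. For $|t|=\exp(-N^{-\alpha})$ our results read as follows.
\begin{center}
\begin{tabular}{lll}
range & limit law & order of the variance\\\hline
$\alpha<1/3$ & Tracy--Widom & $N^{2/3}$\\
$\alpha=1/3$ & KPZ & $N^{2/3}$\\
$1/3<\alpha\le1$ & Gaussian & $N^{(1+\alpha)/2}$\\
$1\le\alpha<2$ & Gaussian & $N^{2-\alpha}$\\
$\alpha\ge2$, $t<0$ & Gaussian & $\log N$
\end{tabular}
\end{center}
For $\alpha\ge2$ and $t>0$ the law is asymptotically Poisson, with parameter of order $N^{2-\alpha}$. The diagonal may also move far into the arms of the plane partition: as $r\to1$, the condition $L\to\infty$ only asks that $2\log N-|k|/N\to\infty$.

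For $t>0$, our proofs of Theorems \ref{GUE} and \ref{CDRP} are uniform versions of the method of \cite{Bor,BO,ABW}. The new contributions are the treatment of $t<0$ and of the whole region $T\to0$. Our results concern one diagonal at a time. We do not prove the line ensemble conjectures of \cite[Section 1.4]{Dim}.

\subsection{Outline}
Section \ref{defs} fixes notation. In Section \ref{finite} we turn an identity of Kirillov--Noumi and Warnaar into a spectral formula. Theorems \ref{GUE} and \ref{CDRP} are proved in Sections \ref{secGUE} and \ref{secCDRP}. The other results are proved in Section \ref{secGauss}, using trace asymptotics established in Section \ref{secTrace}. Section \ref{secF} contains the estimates on $F$.

\section{General definitions}\label{defs}
We write $c,C$ for positive constants that do not depend on the term of the sequence, and $u\asymp v$ for $c\le u/v\le C$. Estimates are asserted for all sufficiently late terms. We assume $L\to\infty$, except in the first paragraph of Section \ref{secPoisson}.

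\subsection{Hall--Littlewood measures}
Let $b_j=ar^j$ for $j\ge0$, and let $P_\lambda,Q_\lambda$ be the Hall--Littlewood functions \cite[Chapter III]{Mac}. The law of $\lambda(k)$ is
\begin{equation}\label{HL}
\PP(\lambda)=P_\lambda(b;t)Q_\lambda(b;t)\prod_{i,j}\frac{1-b_ib_j}{1-tb_ib_j};
\end{equation}
see \cite{Vul2} and \cite[Section 2.4]{Dim}. This rests on power series identities with coefficients polynomial in $t$. All weights are non-negative for $t\in[-1,1)$, so \eqref{HL} holds on that whole range.

We make two reductions. First, keep only $b_0,\dots,b_{n-1}$ in \eqref{Fdef} and \eqref{HL}. By the tableau formula, $P_\lambda Q_\lambda$ increases with $n$. Hence the law and moments of $\ell$ converge to their original values as $n\to\infty$, and so do $m$ and $\sigma^2$. Second, for finite $n$ we have $\ell\le n$ and the law of $\ell$ is continuous in $t$. We may thus replace $t=0$ and $t=-1$ by slightly larger values. Making these approximations fine enough for each term of the sequence, we assume from now on that
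\[
0<|t|<1,\qquad n<\infty,\qquad Lr^n\le1 .
\]

\subsection{The function $F$}
Write $F=\prod_{j<n}F_j$ with $F_j(z)=(1+b_jz)/(1+b_j/z)$. Then $F(1/z)=1/F(z)$, the poles of $F$ lie in $(-1,0)$, and $|F|=1$ on the unit circle $\T$. The function $S(u)=\log F(e^u)$ is odd and analytic for $|\operatorname{Im}u|<\pi$. On compact subsets of this strip each of its derivatives is $O(L)$. Put
\[
g(\theta)=S'(\iota\theta)=2\re\sum_j\frac{b_je^{\iota\theta}}{1+b_je^{\iota\theta}},
\]
so that $\partial_\theta F=\iota gF$ at $z=e^{\iota\theta}$. Norms $\|\cdot\|_q$ refer to the measure $d\theta/2\pi$. The next two lemmas are proved in Section \ref{secF}.

\begin{lemma}\label{LF}
\begin{enumerate}
\item[(a)] $S(u)=Mu+\gamma^3u^3/3+O(|u|+L|u|^5)$ for $|u|\le1$.
\item[(b)] $|F(e^{\eta+\iota\theta})|\le F(e^\eta)e^{-c\eta L\theta^2}$ for $0\le\eta\le1$ and $|\theta|\le\pi$.
\item[(c)] $0\le g(\pi/2)\le M-cL$, $\|g\|_4\le CL$ and $\|g'\|_2\le CL^{3/2}$.
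\item[(d)] Let $0\le\eta\le L^{-1/3}$ and $E_\eta(z)=F(e^\eta z)/F(z)$. Then
\[
\|\partial_\theta E_\eta\|_2\le Ce^{\eta M}\big[(\eta L)^{1/4}+\eta L^{3/2}e^{-c\eta L}\big].
\]
If $\eta L^{3/2}\to0$, then $\|E_\eta-1\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LI}
\begin{enumerate}
\item[(a)] $I_1(\eta)\asymp I_2(\eta)\asymp e^{\eta M}(1+\eta L)^{-1/2}$ for $0\le\eta\le L^{-1/3}$.
\item[(b)] If $T\to0$, then $\sigma^2\asymp\beta L^2(1+\beta L)^{-3/2}+(p-1)\log L$.
\item[(c)] If $\eta>0$ and $\eta L\to0$, then $I_1(\eta)-1\sim\eta^2N^2\Li_2(a^2)$.
\end{enumerate}
\end{lemma}

\subsection{Operators}
We identify $L^2(\T)$ with $\ell^2(\mathbb Z)$ through the basis $z^x$. Functions on $\T$ act by multiplication, and $\hat f(d)$ is the $d$-th Fourier coefficient of $f$. Let $P_-$ project onto the span of $\{z^x:x\le0\}$, and let $P_+=1-P_-$. We write $\|\cdot\|$ and $\hs{\cdot}$ for the operator and Hilbert--Schmidt norms. Note that
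\begin{equation}\label{Hankel}
\hs{P_\pm fP_\mp}^2=\sum_{d\ge1}d\,|\hat f(\pm d)|^2\le\|f\|_2\|\partial_\theta f\|_2 .
\end{equation}
The orthogonal projection $K=FP_-F^{-1}$ has the matrix
\begin{equation}\label{Kdef}
K(x,x')=\sum_{j\ge0}\hat F(x+j)\hat F(x'+j).
\end{equation}
This is the correlation kernel of a Schur measure \cite{Ok}. Its range lies in the closed span $\mathcal H$ of $\{z^x:x\le n\}$. On $\mathcal H$ we define
\[
\Pi=1-K,\qquad Az^x=t^{-x}z^x,\qquad B=\Pi A\Pi,\qquad R_\eta z^x=e^{\eta x}z^x .
\]
The operators $A$, $B$ and $R_\eta$, $\eta>0$, are self-adjoint and trace class. Since $R_\eta$ is the dilation $z\mapsto e^\eta z$, for $0<\eta\le1$ we have
\begin{equation}\label{RK}
R_\eta K=F(e^\eta z)R_\eta P_-F^{-1},\qquad \|R_\eta K\|\le F(e^\eta),\qquad \tr R_\eta K=\hs{R_{\eta/2}K}^2=\frac{I_1(\eta)}{1-e^{-\eta}} .
\end{equation}

\section{Finite length formulas}\label{finite}

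\subsection{A determinant formula}
The next proposition is an operator form of the refined Cauchy identity of Kirillov--Noumi \cite{KN} and Warnaar \cite{War}; see also \cite[Theorem 2]{BW}. For $t>0$, formula \eqref{Fred} is Borodin's comparison with the Schur measure \cite{Bor}.

\begin{proposition}\label{detprop}
The projection $\Pi$ has rank $n$, and for all $\zeta\in\mathbb C$
\begin{equation}\label{poly}
\E\prod_{x=\ell+1}^n(1+\zeta t^{-x})=\det(1+\zeta B).
\end{equation}
If no factor $1+\zeta t^{-x}$ vanishes, then
\begin{equation}\label{Fred}
\E h=\frac{\det(1+\zeta B)}{\det(1+\zeta A)}=\det(1-fK),\quad\text{where}\quad h=\prod_{x\le\ell}\frac1{1+\zeta t^{-x}},\quad f(x)=\frac{\zeta t^{-x}}{1+\zeta t^{-x}},
\end{equation}
and $f$ acts diagonally on $\ell^2(\mathbb Z)$.
\end{proposition}

\begin{proof}
At $q=0$, the generating function of the Macdonald difference operators \cite[Chapter VI.3--4]{Mac} has eigenvalue $\prod_{i=\lambda_1'+1}^n(1+ut^{n-i})$ on $P_\lambda$. Applying it to the Cauchy identity gives
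\[
\E\prod_{i=\ell+1}^n(1+ut^{n-i})=\sum_{\mathcal I}u^{|\mathcal I|}t^{\binom{|\mathcal I|}2}\prod_{i\in\mathcal I,\,j\notin\mathcal I}\frac{tb_i-b_j}{b_i-b_j}\prod_{i\in\mathcal I}\prod_j\frac{1-b_ib_j}{1-tb_ib_j}
=\frac{\det\big[\frac1{1-b_ib_j}+\frac u{1-tb_ib_j}\big]}{\det\big[\frac1{1-b_ib_j}\big]},
\]
where $\mathcal I$ runs over subsets of $\{0,\dots,n-1\}$. The second equality follows from linearity in the rows and the Cauchy determinant.

We have $F(z)=z^n\Theta(1/z)$ for the Blaschke product $\Theta(w)=\prod_j\frac{w+b_j}{1+b_jw}$. Thus $\Ran K$ consists of the functions $z^n\phi(1/z)$ with $\phi$ in the Hardy space and $\phi(-b_j)=0$ for all $j$. Consequently the functions $\phi_j=z^n/(1+b_j/z)$ form a basis of $\Ran\Pi$. They satisfy
\[
\langle\phi_i,\phi_j\rangle=\frac1{1-b_ib_j},\qquad\langle\phi_i,A\phi_j\rangle=\frac{t^{-n}}{1-tb_ib_j}.
\]
Taking $u=\zeta t^{-n}$ proves \eqref{poly}. Finally, $\det(1+\zeta B)=\det(1+\zeta A-\zeta AK)$, and division by $\det(1+\zeta A)$ gives \eqref{Fred}.
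\end{proof}

\subsection{The observable $h$}
For negative $t$ we take $\zeta$ purely imaginary. Given $x_0\in\mathbb R$, let
\begin{equation}\label{zeta}
\zeta=\iota^{p-1}|t|^{x_0},\qquad Z=\sum_{x\le\ell}e^{\beta(x-x_0)}=e^{\beta(\ell+D-x_0)} .
\end{equation}
For both signs of $t$ we then have
\begin{equation}\label{fbound}
|1-f(x)|^{-p}=1+e^{\beta(x-x_0)},\qquad|f(x)|\le\min\big(1,e^{\beta(x-x_0)/p}\big).
\end{equation}

\begin{lemma}\label{hlem}
With the choice \eqref{zeta},
\[
e^{-Z/p}\le|h|\le(1+Z)^{-1/p},\qquad|\arg h|\le\big((1-e^{-\beta})Z\big)^{1/2},\qquad\E|h|\le\sqrt2\,|\E h| .
\]
Moreover, $h-e^{-Z/p}\to0$ as $\beta\to0$, uniformly in $\ell$ and $x_0$.
\end{lemma}

\begin{proof}
The bounds on $|h|$ follow from \eqref{fbound}. If $t>0$, then $h>0$. If $t<0$, the arguments of the factors $1+\zeta t^{-x}$ alternate in sign, and their absolute values increase with $x$ and stay below $\pi/2$. Therefore $|\arg h|\le|\zeta t^{-\ell}|$, which is the second claim. For the same reason, as $\ell$ varies, the products in \eqref{poly} lie in a fixed sector of opening $\pi/2$. They are a constant multiple of $h$, which gives the third claim. The last claim follows from the first two and $\big|\log|h|+Z/p\big|\le\sum_{x\le\ell}e^{2\beta(x-x_0)}\le(1-e^{-\beta})Z^2$.
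\end{proof}

\subsection{The eigenvalues of $B$}
Let $\mu_1\ge\dots\ge\mu_n\ge0$ be the eigenvalues of $B^p$ on $\Ran\Pi$.

\begin{lemma}\label{eig}
We have $\mu_j\le e^{\beta(n+1-j)}$. If $\beta\le1$ and $s\ge F(e^{\beta/p})^p$, then
\begin{equation}\label{Peierls}
\sum_{x\le n}(e^{\beta x}-s)_+^2-\sum_j(\mu_j-s)_+^2\le12\sum_{x:\,e^{\beta x}>s}e^{2\beta x}K(x,x).
\end{equation}
\end{lemma}

\begin{proof}
Compression does not increase singular values, which proves the first claim. By \eqref{RK}, $\|KAK\|\le s^{1/p}$. Since $B=A-KA-AK+KAK$, for $x\le n$ with $e^{\beta x}>s$ we get
\[
|B(x,x)-t^{-x}|\le3|t|^{-x}K(x,x).
\]
The function $\phi(v)=(|v|^p-s)_+^2$ is convex, so $\tr\phi(B)\ge\sum_x\phi(B(x,x))$ by Jensen's inequality. For the above $x$, convexity also gives
\[
\phi(t^{-x})-\phi(B(x,x))\le3|t^{-x}\phi'(t^{-x})|K(x,x)\le12e^{2\beta x}K(x,x).
\]
For the other $x$ we have $\phi(t^{-x})=0$. Now sum over $x$.
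\end{proof}

\section{GUE asymptotics}\label{secGUE}

\subsection{Convergence of the determinant}

\begin{lemma}\label{Airy}
For integers $x=M+\gamma y$ and $x'=M+\gamma y'$ we have $\gamma K(x,x')-K_{Ai}(y,y')\to0$, locally uniformly in $y,y'$. For each fixed $\alpha>0$ we have $\gamma K(x,x)\le C_\alpha e^{-2\alpha y}$ for all $x$.
\end{lemma}

\begin{proof}
Integration over the circle of radius $e^{\alpha/\gamma}$ gives
\[
\gamma\hat F(x)=\frac1{2\pi}\int_{-\pi\gamma}^{\pi\gamma}F(e^{u/\gamma})e^{-Mu/\gamma}\,e^{-yu}\,ds,\qquad u=\alpha+\iota s .
\]
By Lemma \ref{LF}(a,b), $F(e^{u/\gamma})e^{-Mu/\gamma}$ tends to $e^{u^3/3}$ and is bounded by $C_\alpha e^{-c\alpha s^2}$. Hence $\gamma\hat F(x)-Ai(y)\to0$ locally uniformly, and $|\gamma\hat F(x)|\le C_\alpha e^{-\alpha y}$. Insert this in \eqref{Kdef}, which is a Riemann sum.
\end{proof}

\begin{lemma}\label{Fredconv}
Suppose that $\beta\gamma\ge c$ and $x_0=M+O(\gamma)$. Suppose also that, for almost every $y$, we have $\frac12(f(x)+f(x+1))\to\varphi(y)$ whenever $(x-M)/\gamma\to y$. Then $\E h\to\det(1-\varphi K_{Ai})_{L^2(\mathbb R)}$.
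\end{lemma}

\begin{proof}
By \eqref{Fred},
\[
\E h=\sum_{j\ge0}\frac{(-1)^j}{j!}\sum_{x_1,\dots,x_j}\det[K(x_i,x_{i'})]\prod_if(x_i).
\]
As $K\ge0$, the determinant lies between $0$ and $\prod_iK(x_i,x_i)$. By \eqref{fbound} and Lemma \ref{Airy} with a small $\alpha$, we have $\gamma|f(x)|K(x,x)\le Ce^{-c|y|}$. Group each summation variable into pairs of consecutive integers, and apply Lemma \ref{Airy} and dominated convergence.
\end{proof}

\subsection{Tail bounds}

\begin{lemma}\label{tails}
For arbitrary $t$ and all $y\ge1$ we have $\PP(\ell-M+D\le-\gamma y)\le Ce^{-cy}$. If $\beta\gamma$ is bounded away from $0$, then also $\PP(\ell-M+D\ge\gamma y)\le Ce^{-cy}$.
\end{lemma}

\begin{proof}
The projection $K$ defines a determinantal point process $\mathcal X$ on $\mathbb Z$, and $\det(1-fK)=\E\prod_{x\in\mathcal X}(1-f(x))$; see \cite{Sos}. By \eqref{fbound}, $|1-f|\le1$ everywhere and $|1-f|\le2^{-1/2}$ on $[x_0,\infty)$. Therefore
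\[
|\E h|\le\det(1-c\mathbf 1_{[x_0,\infty)}K)\le\exp\Big(-c\sum_{x\ge x_0}K(x,x)\Big),\qquad|1-\E h|\le\sum_x|f(x)|K(x,x).
\]
Take $x_0=M-\gamma y$. By \eqref{Kdef}, $K(x,x)$ is non-increasing, so Lemma \ref{Airy} gives $K(x,x)\ge c/\gamma$ for $x\le M$. Lemma \ref{hlem} now yields $\E|h|\le Ce^{-cy}$, while $|h|\ge e^{-1}$ on the event $\ell+D\le x_0$. This proves the first bound.

Next take $x_0=M+\gamma y$. Then $\sum_x|f(x)|K(x,x)\le Ce^{-cy}$ by \eqref{fbound} and Lemma \ref{Airy}. Hence $\E(1-|h|)\le Ce^{-cy}$, while $|h|\le2^{-1/2}$ on the event $\ell+D\ge x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{GUE}}
Here $\beta\gamma\to\infty$. Let $\xi=(\ell-M+D)/\gamma$, and take $x_0=M+\gamma y_0$ with $y_0$ fixed. By \eqref{fbound}, Lemma \ref{Fredconv} applies with $\varphi=\mathbf 1_{(y_0,\infty)}$. So $\E h\to F_{GUE}(y_0)$.

On the other hand, $Z=e^{\beta\gamma(\xi-y_0)}$. By Lemma \ref{hlem}, $|h|\le1$ and $h-\mathbf 1_{\{\xi<y_0\}}\to0$, uniformly for $\xi$ outside any neighborhood of $y_0$. Hence the distribution function of any subsequential limit of $\xi$ agrees with $F_{GUE}$ at its continuity points. Lemma \ref{tails} gives tightness and the convergence of moments. \qed

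\section{CDRP asymptotics}\label{secCDRP}
We prove Theorem \ref{CDRP}. Now $\beta\to0$ and $\beta\gamma\to(T_0/2)^{1/3}$. Fix $s>0$ and take $x_0=M-\beta^{-1}\log s$. If $(x-M)/\gamma\to y$, then $e^{\beta(x-x_0)}\to v:=se^{(T_0/2)^{1/3}y}$.

For $t>0$ this gives $f(x)\to v/(1+v)=\varphi_s(y)$. For $t<0$ the limit of $f(x)$ depends on the parity of $x$, but the average of the two limits is again
\[
\frac12\Big(\frac{\iota\sqrt v}{1+\iota\sqrt v}+\frac{-\iota\sqrt v}{1-\iota\sqrt v}\Big)=\frac v{1+v}.
\]
Lemmas \ref{Fredconv} and \ref{hlem} therefore give, for both signs of $t$,
\[
\E\exp\Big(-s\,\frac{e^{\beta(\ell-M)}}{p(1-e^{-\beta})}\Big)=\E h+o(1)\to\det(1-\varphi_sK_{Ai}).
\]
By \eqref{ACQ} and the continuity theorem for Laplace transforms, $e^{\beta(\ell-M)}/(p\beta)$ converges in distribution to the positive random variable $e^{\mathcal F(T_0,0)+T_0/24}$. It remains to take logarithms. The moments converge by Lemma \ref{tails}, because $\beta D=-\log\beta+o(1)$. \qed

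\section{Gaussian and Poisson asymptotics}\label{secGauss}

\subsection{Two traces}
Assume the hypotheses of Theorem \ref{Gauss}. Since $T\asymp\beta^3L$, Lemma \ref{LI}(b) gives
\begin{equation}\label{scales}
\omega^2:=\frac{\sigma^2}{1+\beta L}\to\infty,\qquad\beta^2\sigma^2\le C\beta(1+\beta L)^{1/2}\to0 .
\end{equation}
Indeed, $\omega^2\asymp\beta L^2+(p-1)\log L$ if $\beta L\le1$, and $\omega^2\ge cT^{-1/2}$ otherwise. Put
\[
\cT_j=\tr A^j-\tr B^j,\qquad\text{and define $m_0$ by}\quad\cT_p=\frac{e^{\beta m_0}}{1-e^{-\beta}} .
\]
By Lemma \ref{eig}, $0\le m_0\le n$. The following proposition is proved in Section \ref{secTrace}.

\begin{proposition}\label{traces}
We have $m_0=m+O(1)$ and
\[
e^{-2\beta m_0}\cT_{2p}=\frac1{1-e^{-2\beta}}+(1+o(1))\frac{\sigma^2}p .
\]
\end{proposition}

In particular, Lemma \ref{LI}(a) gives
\begin{equation}\label{m0}
e^{\beta m_0}\asymp e^{\beta M}(1+\beta L)^{-1/2}.
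\end{equation}

\subsection{Proof of Theorem \ref{Gauss}}
Let $\xi=(\ell-m_0)/\sigma$ and $m_1=\lceil m_0\rceil$. There are four steps. The first two adapt the classical proof of the central limit theorem for real-rooted generating functions. The last two give the convergence of moments.

\medskip\noindent\textbf{Step 1.}
By the definition of $m_0$, we have $\sum_j\mu_j=\sum_{x=m_1+1}^ne^{\beta x}+\mu_*$ with $0\le\mu_*<e^{\beta m_1}$. By Lemma \ref{eig}, the sequence
\[
\bar\mu=(e^{\beta n},e^{\beta(n-1)},\dots,e^{\beta(m_1+1)},\mu_*,0,\dots)
\]
majorizes $\mu$. Hence $W(s)=\sum_j(\bar\mu_j-s)_+-\sum_j(\mu_j-s)_+$ is non-negative for $s\ge0$. For $\phi\in C^2[0,\infty)$ with $\phi(0)=0$, Taylor's formula gives
\begin{equation}\label{Taylor}
\sum_j\phi(\bar\mu_j)-\sum_j\phi(\mu_j)=\int_0^\infty\phi''(s)W(s)\,ds .
\end{equation}
Taking $\phi(s)=s^2$ and using Proposition \ref{traces}, we find
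\[
2\int_0^\infty W=\cT_{2p}-\frac{e^{2\beta m_1}}{1-e^{-2\beta}}+\mu_*^2=(1+o(1))\,e^{2\beta m_0}\frac{\sigma^2}p .
\]
Let $s_0=2e^{\beta M}$. It exceeds $F(e^{\beta/p})^p$ by Lemma \ref{LF}(a). Since $\beta\gamma\to0$, \eqref{Peierls} and Lemma \ref{Airy} give
\[
2\int_{s_0}^\infty W\le12\sum_{x>M}e^{2\beta x}K(x,x)\le Cs_0^2 .
\]
Fix $\alpha>0$ and let $w=p\alpha e^{-\beta m_0}/\sigma$. By \eqref{m0}, $ws_0\asymp1/\omega\to0$. So \eqref{Taylor} with $\phi(s)=-\log(1+ws)$ yields
\begin{equation}\label{logdet}
\sum_j\log(1+w\mu_j)-\sum_j\log(1+w\bar\mu_j)=\int_0^\infty\frac{w^2W(s)}{(1+ws)^2}\,ds\to\frac{p\alpha^2}2 .
\end{equation}

\medskip\noindent\textbf{Step 2.}
Take $\zeta=\iota^{p-1}w^{1/p}$, so that $|\det(1+\zeta B)|^p=\prod_j(1+w\mu_j)$. Set
\[
G_\alpha=\prod_{x=\ell+1}^n(1+\zeta t^{-x})\Big/\prod_{x=m_1+1}^n(1+\zeta t^{-x}).
\]
Since $w\mu_*\to0$, equations \eqref{poly} and \eqref{logdet} show that $|\E G_\alpha|\to e^{\alpha^2/2}$.

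Each factor has modulus $(1+we^{\beta x})^{1/p}$. Thus $|G_\alpha|$ is a decreasing function of $\ell$, equal to $1$ at $\ell=m_1$. For $|\ell-m_1|\le2/\beta$, its logarithm is within constant factors of $(m_1-\ell)/\sigma$. By \eqref{scales}, $|G_\alpha|=e^{-\alpha\xi+o(1)}$ uniformly for bounded $\xi$.

If $\ell\le m_1+1/\beta$, the alternating series bound gives $|\arg G_\alpha|\le C\sigma^{-1/2}$. For larger $\ell$ we have $|G_\alpha|\le e^{-c/(\beta\sigma)}\to0$. Hence $\E G_\alpha=(1+o(1))\E|G_\alpha|+o(1)$, and
\begin{equation}\label{Laplace}
\E|G_\alpha|\to e^{\alpha^2/2}\qquad\text{for every }\alpha>0 .
\end{equation}
Since $(1+u)^2\le1+3u$ on $[0,1]$, we have $|G_\alpha|^2\le\max(1,|G_{3\alpha}|)$. So $|G_\alpha|$ is uniformly integrable.

Let $\xi_\infty\in[-\infty,\infty]$ be a subsequential limit of $\xi$ in distribution. Monotonicity and \eqref{Laplace} exclude mass at $-\infty$, and give $\E e^{-\alpha\xi_\infty}=e^{\alpha^2/2}$ for all $\alpha>0$. Letting $\alpha\to0$ excludes mass at $+\infty$. A Laplace transform that is finite on an open interval determines the law, so $\xi\Rightarrow\mathcal N(0,1)$.

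\medskip\noindent\textbf{Step 3.}
Let $\Upsilon=1/(\beta\sigma)$, which tends to infinity. Markov's inequality for $|G_1|$ gives $\PP(\xi\le-y)\le Ce^{-cy}$ for $0\le y\le\Upsilon$. Hence $\PP(\xi\le-y)\le Ce^{-c\sqrt y}$ for $0\le y\le\Upsilon^2$.

By \eqref{scales} and \eqref{m0}, $e^{\beta(m_0-M+D)}\le C\Upsilon^2$. For $y\ge\Upsilon^2$, the event $\xi\le-y$ therefore implies
\[
\beta(\ell-M+D)\le-y/\Upsilon+\log(C\Upsilon^2)\le-\sqrt y/2 .
\]
As $\beta\gamma\le1$, Lemma \ref{tails} extends the bound $Ce^{-c\sqrt y}$ to all $y\geq0$. In particular, $\xi_-^2$ is uniformly integrable.

\medskip\noindent\textbf{Step 4.}
Put $U=e^{\beta(\ell-m_0)}$ and $v_j=|t|^{jm_0}\big(t^{-j\ell}/(1-t^j)-\cT_j\big)$. The first equality in \eqref{Fred} says that
\begin{equation}\label{gen}
\E\exp\Big(\sum_{j\ge1}\frac{v_jz^j}j\Big)=1\qquad\text{for small }z .
\end{equation}
We have $v_p=(U-1)/(1-e^{-\beta})$. Proposition \ref{traces} and $U^2-1\ge2(U-1)$ give
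\[
-pv_{2p}\le(1+o(1))\sigma^2+4|v_p|,
\]
with a deterministic $o(1)$. Let $\mathsf v=(\E v_p^2)^{1/2}$, which is finite since $0\le\ell\le n$. If $p=1$, the coefficient of $z^2$ in \eqref{gen} gives $\mathsf v^2=-\E v_2$. If $p=2$, the coefficients of $z$ and $z^4$ give $\E v_1=0$ and
\[
\mathsf v^2=-\E\big[2v_4+2v_1^2v_2+\tfrac83v_1v_3+\tfrac13v_1^4\big].
\]
In that case $v_1$ and $v_3$ differ by constants from variables bounded by $U^{1/2}$ and $U^{3/2}$. Since $v_1$ is centered, H\"older's inequality bounds $\E v_1^4$ and $|\E v_1v_3|$ by $C\,\E U^2\le C(1+\beta\mathsf v)^2$. In both cases we obtain
\[
\mathsf v^2\le(1+o(1))\sigma^2+C(1+\mathsf v+\beta\mathsf v^2),
\]
so $\limsup\mathsf v/\sigma\le1$. By Step 2, $v_p/\sigma\Rightarrow\mathcal N(0,1)$. Together these facts imply that $v_p^2/\sigma^2$ is uniformly integrable. The same holds for $\xi_+^2$, because $\xi_+\le|v_p|/\sigma$. Since $m_0=m+O(1)$, the proof is complete. \qed

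\medskip
Corollary \ref{variance} follows from Theorems \ref{GUE}--\ref{Gauss} and Lemma \ref{LI}(b), by passing to subsequences along which $T$ converges in $[0,\infty]$. Corollary \ref{strict} follows from Theorem \ref{Gauss} and the estimate \eqref{Riemann} below, applied to $\arctan(x)/x$.

\subsection{Proof of Theorem \ref{Poisson}}\label{secPoisson}
Let $\mathsf p_i=\sum_jb_j^i\le a^i/(1-r^i)$. Since $(1-r^i)/(1-r)\ge ir^{(i-1)/2}\ge ia^{i-1}$, we have $\mathsf p_i\le L/i$. The Cauchy identity gives $\E\ell\le\E|\lambda|=\sum_i(1-t^i)\mathsf p_i^2\le4L^2$. This proves tightness when $L$ is bounded.

By passing to subsequences, we may now assume that $L\to\infty$ and $\nu\to\nu_0\in[0,\infty)$. Then $p=1$ and $\beta=O(L^{-2})$. By Lemma \ref{eig}, the function
\[
\Xi(s)=\#\{1\le x\le n:e^{\beta x}>s\}-\#\{j:\mu_j>s\},\qquad s>0,
\]
is non-negative. We have
\begin{equation}\label{postraces}
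\cT_1=\tr AK,\qquad\cT_2=\tr A^2K+\hs{\Pi AK}^2 .
\end{equation}
So \eqref{RK} and Lemma \ref{LI}(c) give
\[
\int\Xi=\frac{I_1(\beta)-1}{1-e^{-\beta}}\to\nu_0,\qquad\int s\,\Xi(s)\,ds\ge\frac{I_1(2\beta)-1}{2(1-e^{-2\beta})}\to\nu_0 .
\]
For fixed $s_1>1$, the condition $e^{\beta x}>s_1$ forces $x\ge cL^2$. Then \eqref{Peierls} and Lemma \ref{Airy} show that $\int(s-s_1)_+\Xi(s)\,ds\to0$. Hence $\int(s-1)_+\Xi(s)\,ds\to0$, and the last display gives $\int|s-1|\Xi(s)\,ds\to0$. By \eqref{poly}, for fixed $\zeta>0$,
\[
\E\prod_{x=1}^\ell\frac1{1+\zeta e^{\beta x}}=\exp\Big(-\int\frac{\zeta\,\Xi(s)}{1+\zeta s}\,ds\Big)\to e^{-\nu_0\zeta/(1+\zeta)} .
\]
The product on the left differs from $(1+\zeta)^{-\ell}$ by $o(1)$, uniformly in $\ell$. So the generating function of $\ell$ converges to that of the Poisson law with mean $\nu_0$. For integer-valued variables this implies convergence in total variation. \qed

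\section{Asymptotics of the traces}\label{secTrace}
In this section we prove Proposition \ref{traces}. It suffices to show that
\begin{equation}\label{goal}
\cT_p=\frac{I_p(\beta)(1+O(\beta))}{1-e^{-\beta}},\qquad\cT_{2p}=\frac{I_p(2\beta)(1+O(\beta))}{1-e^{-2\beta}}+\Delta,\qquad\frac\Delta{I_p(\beta)^2}=\frac{p-1}{2\pi^2}\log L+o(\sigma^2).
\end{equation}
Indeed, the errors $O(\beta)$ change the first term of $e^{-2\beta m_0}\cT_{2p}$ by $O(I_p(2\beta)/I_p(\beta)^2)=O((1+\beta L)^{1/2})$. This is $o(\sigma^2)$ by \eqref{scales}. We will use repeatedly that $I_p(\beta)^2\sigma^2\asymp e^{2\beta M}\omega^2$.

\subsection{A commutator bound and the case $t>0$}
Let $\kappa=1+L^{-1/4}\omega$, so that $\kappa=o(\omega)$. We claim that for $\eta\in\{\beta/2,\beta\}$
\begin{equation}\label{comm}
\|R_\eta K\|\le Ce^{\eta M},\qquad\hs{\Pi R_\eta K}\le C\kappa e^{\eta M}.
\end{equation}
The first bound follows from \eqref{RK} and Lemma \ref{LF}(a). Also by \eqref{RK}, $\hs{\Pi R_\eta K}\le\hs{P_+E_\eta P_-}$. Since $\|E_\eta\|_2^2=I_1(2\eta)$, we deduce from \eqref{Hankel} and Lemmas \ref{LF}(d) and \ref{LI} that
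\[
e^{-2\eta M}\hs{\Pi R_\eta K}^2\le C(1+\beta L^{3/2}e^{-c\beta L})\le C(1+L^{-1/2}\omega^2).
\]
This proves \eqref{comm}.

For $t>0$ we have $A=R_\beta$. Then \eqref{goal} follows from \eqref{postraces}, \eqref{RK} and \eqref{comm}, with $\Delta=\hs{\Pi AK}^2$.

\subsection{The case $t<0$}
Let $J$ be the reflection $z\mapsto-z$, and put $\tilde K=JKJ$, $\tilde\Pi=J\Pi J$ and $R=R_{\beta/2}$. Then $A=JR$ and $B^2=\Pi R\tilde\Pi R\Pi$. The bounds \eqref{comm} also hold for $\tilde K$ and $\tilde\Pi$. Define
\[
\Sigma(\eta)=(1-e^{-\eta})\big(\tr R_\eta-\hs{\tilde\Pi R_{\eta/2}\Pi}^2\big),\qquad V(z)=\frac{F(z)}{F(-z)} .
\]
We need two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{contour}
For $\eta\in\{\beta,2\beta\}$,
\[
\Sigma(\eta)=I_2(\eta)(1+O(\eta)),\qquad\hs{\tilde KR_{\eta/2}K}^2\le C\eta^{-1}e^{\eta M-c\eta L}.
\]
\end{lemma}

\begin{lemma}\label{loglem}
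$\hs{K\tilde K\Pi}^2=\frac1{2\pi^2}\log L+O(\sqrt{\log L})$.
\end{lemma}

Let $\Lambda=R\tilde\Pi R$. We have $\cT_2=\Sigma(\beta)/(1-e^{-\beta})$ and $\cT_4=\Sigma(2\beta)/(1-e^{-2\beta})+\Delta$, where
\[
\Delta=\hs{\tilde\Pi R^2\Pi}^2-\hs{\Pi\Lambda\Pi}^2 .
\]
By Lemma \ref{contour}, only the estimate of $\Delta$ in \eqref{goal} remains.

Put $Y=K\Lambda\Pi$ and $H=KR\Pi$. Conjugation by $J$ shows that $\hs{\Lambda\Pi}^2=\tr(\Lambda\Pi R^2\Pi)$. Therefore
\[
\Delta-\hs Y^2=\tr\Lambda(R\Pi R-\Pi R^2\Pi)=\tr\Lambda(HR\Pi+\Pi RH^*+HH^*-H^*H).
\]
By \eqref{comm}, the operators
\[
RH=RK\cdot H,\qquad HR=KR\cdot H^*+KR^2\Pi-KR\cdot H
\]
have Hilbert--Schmidt norm $O(\kappa e^{\beta M})$. Moreover, $0\le\Lambda\le R^2$ and $\tr(\Lambda HR\Pi)=\tr(Y^*HR)$. With $y=e^{-\beta M}\hs Y$ we conclude that
\begin{equation}\label{Delta}
e^{-2\beta M}\Delta=y^2+O(\kappa y+\kappa^2).
\end{equation}
Next we use \eqref{comm} to move $R$ past $\tilde K$, and then $R^2$ past $K$. In Hilbert--Schmidt norm this gives
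\begin{equation}\label{Y}
Y=KR^2\Pi-KR\tilde KR\Pi=-R^2K\tilde K\Pi+O(\kappa e^{\beta M}).
\end{equation}
We consider two ranges of $\beta$.

Suppose that $\beta\ge L^{-7/4}$. Then $\sigma^2\ge cL^{1/4}$, so $\log L=o(\sigma^2)$. By \eqref{Delta} it suffices to prove that $y=o(\omega)$. If $\beta L\le\log^2L$, then $\omega\ge L^{1/10}$, while $y\le C(\sqrt{\log L}+\kappa)$ by \eqref{Y}, \eqref{comm} and Lemma \ref{loglem}. If $\beta L>\log^2L$, then Lemma \ref{contour} gives $\hs{KR\tilde K}\le Ce^{\beta M/2}$. The first expression in \eqref{Y} then yields $y\le C\kappa$.

Suppose that $\beta<L^{-7/4}$. Then $e^{\beta M}\to1$ and $\omega\sim\sigma$. By Lemma \ref{LF}(d), $I_2(\beta)\to1$, and $|F(e^\beta z)|\to1$ uniformly on $\T$. Since $K\tilde K\Pi=-K\tilde\Pi\Pi$, equation \eqref{RK} gives
\[
-R^2K\tilde K\Pi=F(e^\beta z)\,R^2P_-F^{-1}\tilde\Pi\Pi .
\]
The factor $R^2$ on the right may be dropped. Indeed, $\Ran\tilde\Pi\subset F(-z)\Ran P_+$, so by Lemma \ref{LF}(c)
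\[
\hs{(1-R^2)P_-F^{-1}\tilde\Pi}^2\le\beta^2\sum_d|d|^3|\hat V(d)|^2\le\beta^2\|\partial_\theta V\|_2\|\partial_\theta^2V\|_2\le C\beta^2L^3\to0 .
\]
Thus $y=(1+o(1))\hs{K\tilde K\Pi}+O(\kappa)$. Now \eqref{goal} follows from \eqref{Delta}, Lemma \ref{loglem} and $\log L\le C\sigma^2$. This proves Proposition \ref{traces}. \qed

\subsection{Proof of Lemma \ref{contour}}
We have $V=\prod_jV_j$, where
\begin{equation}\label{V}
V_j(z)=\frac{1-b_j^2+b_j(z-1/z)}{1-b_j^2-b_j(z-1/z)},\qquad|V_j(z)|^2=1-\frac{4b_j(1-b_j^2)(1-|z|^2)\re z}{|z+b_j|^2|1-b_jz|^2}.
\end{equation}
Let $\rho=e^{\eta/2}$ and $\Phi(z)=F(\rho z)/F(-z)$. The poles of $\Phi$ are among the points $-b_j/\rho$ and $1/b_j$, its Fourier coefficients are real, and $\|\Phi\|_2^2=I_1(\eta)$. Also
\begin{equation}\label{sym}
\Phi(-1/z)=\Phi(z/\rho),\qquad\text{so that}\qquad|\hat\Phi(-d)|=\rho^{-d}|\hat\Phi(d)| .
\end{equation}

\medskip\noindent\textbf{Step 1.}
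Expanding $\Pi=1-K$ and $\tilde\Pi=1-\tilde K$, and using \eqref{RK}, we find
\begin{equation}\label{KRK}
2I_1(\eta)-\Sigma(\eta)=(1-e^{-\eta})\hs{\tilde KR_{\eta/2}K}^2=(1-e^{-\eta})\hs{P_-\Phi R_{\eta/2}P_-}^2=\sum_d\hat\Phi(d)^2e^{-\eta d_+}.
\end{equation}
Together with \eqref{sym}, this gives
\[
\Sigma(\eta)=\hat\Phi(0)^2+2\sum_{d>0}\hat\Phi(d)^2=\oint\!\!\oint\Phi(z)\Phi(w)\frac{zw+1}{zw-1}\,\frac{dz}{2\pi\iota z}\frac{dw}{2\pi\iota w},
\]
where $|w|=1$ and $|z|$ is slightly larger than $1$.

Let $\Gamma$ be the circle $|z+1|=\sqrt2$. It passes through $\pm\iota$, lies inside $\T$ in the right half-plane, and lies outside $\T$ in the left half-plane. Move the $z$-contour to $\Gamma$. We cross no pole of $\Phi$, and we cross $z=1/w$ exactly when $\re w>0$. The residue there is $2|\Phi(w)|^2$, and its integral is $I_2(\eta)$.

Next move the $w$-contour to $\Gamma$. No pole is crossed, because the circle $1/\Gamma=-\Gamma$ meets the swept region only at $\pm\iota$. The singularity at $zw=1$ is integrable, as the circles cross transversally. Thus $\Sigma(\eta)=I_2(\eta)+\mathcal E$, where $\mathcal E$ is the same integral over $\Gamma\times\Gamma$.

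The substitution $(z,w)\mapsto(-1/z,-1/w)$ preserves integration over $\Gamma\times\Gamma$ and changes the sign of $(zw+1)/(zw-1)$. By \eqref{sym},
\begin{equation}\label{Esym}
\mathcal E=\frac12\oint_\Gamma\oint_\Gamma\big[\Phi(z)\Phi(w)-\Phi(z/\rho)\Phi(w/\rho)\big]\frac{zw+1}{zw-1}\,\frac{dz}{2\pi\iota z}\frac{dw}{2\pi\iota w}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
For $z\in\Gamma$ let $\delta_z=|\re z|$, which is comparable to the distance from $z$ to $\{\pm\iota\}$. Let $\varepsilon=2\eta+L^{-1/2}$. We claim that
\begin{equation}\label{Phibound}
\log|\Phi(z')|\le\tfrac\eta2g(\pi/2)-cL\delta_z^2+CL\varepsilon^2\qquad\text{for }z\in\Gamma,\ |z'-z|\le\varepsilon .
\end{equation}
On $\Gamma$ we have $1-|z|^2=2\re z$, so \eqref{V} gives $|V_j(z)|\le1-cb_j(1-b_j)\delta_z^2$. By \eqref{sums} below, $\sum_jb_j(1-b_j)\ge L/3$.

If $\delta_z\ge1/4$, note that $\Gamma$ stays away from $[-1,0]\cup[1,\infty)$. Hence the $j$-th factor of $\Phi(z')$ is $V_j(z)+O(b_j\varepsilon)$, and $|\Phi(z')|\le e^{-cL}$. If $\delta_z<1/4$, we use that the derivatives of $S$ are $O(L)$, and that $V'(\pm\iota)=0$ by \eqref{V}. These facts give
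\[
\log|V(z')|\le-cL\delta_z^2+CL(\delta_z+\varepsilon)\varepsilon,\qquad\log\Big|\frac{F(\rho z')}{F(z')}\Big|\le\tfrac\eta2g(\pi/2)+CL(\delta_z+\varepsilon)\eta .
\]
Adding the two bounds and absorbing the cross terms proves \eqref{Phibound}.

Since $|z-z/\rho|\le2\eta$, Cauchy's estimate on discs of radius $L^{-1/2}$ bounds the bracket in \eqref{Esym} by
\[
C\eta\sqrt L\exp\big(\eta g(\pi/2)+C\eta^2L-cL(\delta_z^2+\delta_w^2)\big).
\]
By transversality, $|zw-1|\ge c(\delta_z+\delta_w)$, so the integration contributes a factor $O(L^{-1/2})$. Lemma \ref{LF}(c) and $\eta\to0$ now give $|\mathcal E|\le C\eta e^{\eta M-c\eta L}$. By Lemma \ref{LI}(a), this is $O(\eta I_2(\eta))$, which is the first claim.

The second claim follows from \eqref{KRK}, because $2I_1(\eta)-I_2(\eta)\le Ce^{\eta M-c\eta L}$ by Lemma \ref{LF}(a,b). \qed

\subsection{Proof of Lemma \ref{loglem}}
This is an estimate of Landau--Widom type \cite{LW}; compare \cite{CL,BS}. We give a direct proof that is uniform in our parameters. Let $\mathcal K=VP_-V^{-1}$. Conjugation by $F(-z)$ gives
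\[
\hs{K\tilde K\Pi}^2=\tfrac12\hs{[K,\tilde K]}^2=\tfrac12\hs{[P_-,\mathcal K]}^2 .
\]
Write $V(e^{\iota\theta})=e^{\iota\psi(\theta)}$. By \eqref{V},
\[
\psi'(\theta)=\sum_j\frac{4b_j(1-b_j^2)\cos\theta}{(1+b_j^2)^2-4b_j^2\cos^2\theta}.
\]
This is an increasing function of $\cos\theta$. We have $|\psi'|\ge cL|\cos\theta|$ everywhere, and $|\psi'|\le CL|\cos\theta|$ when $|\cos\theta|\le1/2$.

Let $\delta=L^{-1/2}$, $\chi_0(s)=\min(1,(1+s)_+/2)$ and $\chi(z)=\chi_0(\re z/\delta)$. We write $\approx$ for equality up to $O(1)$ in Hilbert--Schmidt norm.

\medskip\noindent\textbf{Step 1.}
We show that $P_-\chi VP_+\approx0$. Let $\phi(z)=\chi_0(\re z/\delta-2)V(z)$, extended by zero for $\re z\le\delta$. This is a Lipschitz function on the closed unit disc $\mathbb D$. On $\T$, the difference $\chi V-\phi$ is bounded by $1$, is supported where $|\cos\theta|\le3\delta$, and has derivative $O(1/\delta)$. By \eqref{Hankel}, it contributes $O(1)$.

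Stokes' formula gives $\hat\phi(-d)=\pi^{-1}\int_{\mathbb D}z^{d-1}\bar\partial\phi$ for $d\ge1$, where the integral is with respect to area. The functions $\sqrt{d/\pi}\,z^{d-1}$ are orthonormal on $\mathbb D$. By Bessel's inequality and \eqref{V},
\[
\hs{P_-\phi P_+}^2\le\frac1\pi\int_{\mathbb D}|\bar\partial\phi|^2\le\frac C{\delta^2}\int_{\mathbb D\cap\{\delta\le\re z\le3\delta\}}e^{-cL\delta(1-|z|^2)}\le\frac C{L\delta^2}=C .
\]

\medskip\noindent\textbf{Step 2.}
The reflection $J$ sends $\chi$ to $1-\chi$ and $V$ to $V^{-1}$. Applying it to Step 1 and taking adjoints, we get $P_+(1-\chi)VP_-\approx0$. Hence $P_-\chi(1-\mathcal K)\approx0$ and $P_+(1-\chi)\mathcal K\approx0$. The sum of these relations is $P_-\mathcal K\approx P_-\chi+\mathcal K-\chi\mathcal K$. Subtracting the adjoint relation gives
\[
[P_-,\mathcal K]\approx[P_-,\chi]+[\mathcal K,\chi]=[P_-,\chi]+V[P_-,\chi]V^{-1}.
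\]
The operator $[P_-,\chi]$ has the integral kernel $z(\chi(w)-\chi(z))/(z-w)$, where $z=e^{\iota\theta}$ and $w=e^{\iota\theta'}$. So the squared Hilbert--Schmidt norm of the right side is
\begin{equation}\label{double}
\frac1{2\pi^2}\iint q(\theta,\theta')\big[1+\cos(\psi(\theta)-\psi(\theta'))\big]\,d\theta\,d\theta',\qquad q=\frac{|\chi(z)-\chi(w)|^2}{|z-w|^2}.
\end{equation}

\medskip\noindent\textbf{Step 3.}
We have $q\le C(\delta+|\cos\theta|+|\cos\theta'|)^{-2}$. Thus the set where $|\cos\theta|\le\delta$ or $|\cos\theta'|\le\delta$ contributes $O(1)$ to $\iint q$, and
\[
\iint q=2\int_{\cos\theta\ge\delta}\int_{\cos\theta'\le-\delta}\frac{d\theta'\,d\theta}{|z-w|^2}+O(1)=4\log(1/\delta)+O(1).
\]
In the oscillatory term we may assume by symmetry that $|\cos\theta|\ge|\cos\theta'|$. The part where $|\cos\theta|\le2\delta$ is $O(1)$. For the rest, fix $\theta'$ and let $s=\max(2\delta,|\cos\theta'|)$. The set $\{|\cos\theta|\ge s\}$ splits into a bounded number of intervals on which $q$ and $\psi'$ are monotone, $q\le Cs^{-2}$ and $|\psi'|\ge cLs$. Van der Corput's lemma \cite[Chapter VIII.1]{Stein} bounds the integral over $\theta$ by $C/(Ls^3)$. The integral of this bound over $\theta'$ is $O(1/(L\delta^2))=O(1)$.

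Hence \eqref{double} equals $\pi^{-2}\log L+O(1)$. So $\hs{[P_-,\mathcal K]}=\pi^{-1}\sqrt{\log L}+O(1)$, and the lemma follows. \qed

\section{The function $F$}\label{secF}
Since $b_j=N(b_j-b_{j+1})$ and $Nb_n\le1$, every fixed $\phi\in C^1[0,1]$ satisfies
\begin{equation}\label{Riemann}
\sum_{j<n}b_j\phi(b_j)=N\int_0^a\phi(x)\,dx+O(1).
\end{equation}
We also have
\begin{equation}\label{sums}
\sum_jb_j(1-b_j)\ge\frac L3,\qquad\sum_j\frac{b_j}{(1-b_j)^{3/4}}\le CL,\qquad\sum_j\frac{b_j}{(1-b_j)^{3/2}}\le CL^{3/2}.
\end{equation}
The first bound follows from \eqref{Riemann}. The others are clear if $a\le1/2$. If $a>1/2$, they follow from $N\le2L$ and $1-b_j\ge1-r^{j+1/2}\ge c\min(1,(j+1)/N)$.

\subsection{Proof of Lemma \ref{LF}}
(a) By \eqref{Riemann},
\[
S'(0)=\sum_j\frac{2b_j}{1+b_j}=M+O(1),\qquad S'''(0)=\sum_j\frac{2b_j(1-b_j)}{(1+b_j)^3}=2\gamma^3+O(1).
\]
Now apply Taylor's formula to the odd function $S$.

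(b) Let $v=1-\cos\theta$, $\rho=e^\eta$ and $\phi(x)=2x/(1+x)^2\le1/2$. Then
\[
\frac{|F_j(\rho e^{\iota\theta})|^2}{F_j(\rho)^2}=\frac{1-v\phi(b_j\rho)}{1-v\phi(b_j/\rho)},\qquad\phi(b_j\rho)-\phi(b_j/\rho)=\frac{2b_j(1-b_j^2)(\rho-1/\rho)}{(1+b_j\rho)^2(1+b_j/\rho)^2}\asymp\eta b_j(1-b_j).
\]
Hence
\begin{equation}\label{factor}
|F_j(\rho e^{\iota\theta})|\le F_j(\rho)e^{-c\eta b_j(1-b_j)\theta^2},
\end{equation}
and \eqref{sums} gives (b). If $|\theta|\le\pi/2$, the numerator and denominator above are at least $1/2$. This yields the converse bound
\begin{equation}\label{lower}
|F(\rho e^{\iota\theta})|\ge F(\rho)e^{-C\eta L\theta^2},\qquad|\theta|\le\pi/2 .
\end{equation}

(c) We have $g(\pi/2)=\sum_j2b_j^2/(1+b_j^2)\ge0$, and $g(0)-g(\pi/2)\ge\frac12\sum_jb_j(1-b_j)$. Since $g(0)=M+O(1)$, this gives the first claim. Next,
\[
F_j'(w)=b_j+\frac{b_j(1-b_j^2)}{(w+b_j)^2}.
\]
For $z\in\T$ and $1\le\rho\le e$ we have $1-b_j\le|z+b_j|\le|\rho z+b_j|$, and therefore
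\begin{equation}\label{derivs}
|F_j'(\rho z)|\le\frac{Cb_j}{|z+b_j|},\qquad|F_j''(\rho z)|\le\frac{Cb_j}{|z+b_j|^2}.
\end{equation}
Also $\|(z+b_j)^{-1}\|_4^2=\|(z+b_j)^{-2}\|_2\le C(1-b_j)^{-3/2}$. Since $g=\sum_jzF_j'/F_j$, the bounds on $g$ and $g'$ follow from \eqref{sums} and the triangle inequality.

(d) By (a) and (b), $|E_\eta|\le Ce^{\eta M-c\eta L\theta^2}$. For $|\theta|\le\pi/2$ we use $S''(0)=0$ to get
\[
|\partial_\theta E_\eta|=|E_\eta|\,|S'(\eta+\iota\theta)-S'(\iota\theta)|\le C|E_\eta|\,\eta L(|\theta|+\eta).
\]
As $\eta^3L\le1$, the $L^2$ norm over this arc is at most $Ce^{\eta M}(\eta L)^{1/4}$.

On the other arc we apply the product rule. By \eqref{derivs}, the derivative of the $j$-th factor of $E_\eta$ is at most $C\eta b_j|z+b_j|^{-2}$ in modulus. By \eqref{factor} and $F_j(e^\eta)\ge1$, the product of the other factors is at most $Ce^{\eta M-c\eta L}$. So \eqref{sums} bounds the $L^2$ norm over this arc by $C\eta L^{3/2}e^{\eta M-c\eta L}$.

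Finally, by \eqref{derivs}, the $j$-th factor of $E_\eta$ is $1+O(\eta b_j/(1-b_j))$. These errors sum to $O(\eta L^{3/2})$. \qed

\subsection{Proof of Lemma \ref{LI}}
Part (a) follows by integrating Lemma \ref{LF}(b) and \eqref{lower}, and using Lemma \ref{LF}(a). It implies (b) when $\beta L\ge C_0$, for a large constant $C_0$.

Let $X_1$ take the value $d/L$ with probability $\hat F(d)^2$. By Parseval's identity, $I_1(\eta)=\E e^{\eta LX_1}$. We have $g(\theta)=2\sum_{i\ge1}(-1)^{i-1}\mathsf p_i\cos i\theta$, with $\mathsf p_i$ as in Section \ref{secPoisson}. Hence
\[
\E X_1=0,\qquad\E X_1^2=\frac{\|g\|_2^2}{L^2}=\frac2{L^2}\sum_i\mathsf p_i^2\sim\frac{2\Li_2(a^2)}{a^2}\asymp1,\qquad\E X_1^4=\frac{\|\iota g'-g^2\|_2^2}{L^4}\le C .
\]
The asymptotic relation uses $\mathsf p_i/L\le1/i$ and $\mathsf p_i/L-a^{i-1}/i\to0$. By (a), $\E e^{sX_1}$ is bounded for each fixed $s>0$. Taylor's formula now gives (c).

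Let $X_2=g(\theta)/L$ with $\theta$ uniform on $[-\pi/2,\pi/2]$. On this arc
\[
\log|F(e^{\eta/2+\iota\theta})|^2=S(\iota\theta+\eta/2)-S(\iota\theta-\eta/2)=\eta g(\theta)+O(\eta^3L),
\]
so $I_2(\eta)=(1+O(\eta^3L))\,\E e^{\eta LX_2}$. The variable $X_2$ is bounded. Its variance is at least $c$, since $|g'|\le CL$ on the arc and $g(0)-g(\pi/2)\ge cL$.

These moment bounds imply that $\E e^{sX_p}\asymp1$ and $\Var e^{sX_p}\asymp s^2$ for $0<s\le C_0$. For the lower bound on the variance, write it as $\frac12\E(e^{sX_p}-e^{sX_p'})^2$ with an independent copy $X_p'$, and restrict both variables to a large fixed interval. Thus, for $\beta L\le C_0$,
\[
\frac{I_p(2\beta)}{I_p(\beta)^2}-1=\frac{\Var e^{\beta LX_p}}{(\E e^{\beta LX_p})^2}+O(\beta^3L)\asymp(\beta L)^2 .
\]
This completes the proof of (b). \qed

\end{document}
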